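\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, mathrsfs, enumerate}
\usepackage[a4paper, width=16cm, top=30mm, bottom=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\LTwo}{\mathrm{L}^2}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\bar\rho}
\newcommand{\ind}{\mathbf{1}}

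\begin{document}
\title{Sharp small-time asymptotics for the rough Bergomi model at all strikes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharp short-maturity expansions in the rough Bergomi model have so far been confined to a small neighbourhood of the money, where the most likely path is known to be unique and non-degenerate. We remove this restriction. For every Hurst index $H<1/2$ and every correlation in $(-1,0]$, we find the exact order of option prices at every rescaled strike away from the money. Outside a discrete set of strikes, the limiting smile is analytic and determines the limiting local volatility in closed form. For the uncorrelated model, and for realised variance, we prove that the most likely path is unique and non-degenerate at all strikes. This follows from a hidden convexity, which appears after a change of time.
\end{abstract}

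\section{Introduction}
The rough Bergomi model of Bayer, Friz and Gatheral~\cite{BFG16} drives the log-variance by a fractional process with Hurst index $H<1/2$, and fits steep short-dated smiles with very few parameters. It is neither Markovian nor affine, so much of what is known about its smile comes from large deviations. Forde and Zhang~\cite{FZ17} showed, for volatility functions of moderate growth, that options with maturity~$t$ and log-strike $xt^{1/2-H}$ have prices of order $\exp(-\Lambda(x)/t^{2H})$, where $\Lambda(x)$ is the value of a non-convex minimisation problem on paths. Jacquier, Pakkanen and Stone~\cite{JPS18} took up the lognormal case, with implied volatility and importance sampling in view. The Forde--Zhang principle was extended to that case in~\cite{BFGMS20, Gul18}.

Finer information depends on the minimisers, or most likely paths, and these are understood only for small~$|x|$. In that range, the rate function is smooth~\cite{BFGHS19}, Friz, Gassiat and Pigato~\cite{FGP21, FGP22} obtain sharp asymptotics for prices and implied volatilities, and Bourgey, De~Marco, Friz and Pigato~\cite{BDFP23} find the limit of the local volatility. The range is not quantified, because it comes from perturbing the trivial minimiser at $x=0$. Uniqueness and non-degeneracy are not expected in~\cite{FGP21} to persist for all~$x$, by analogy with the cut locus of a Riemannian manifold. The same difficulty arises for options on realised variance~\cite{LMS21}. Their rate function is known to be convex in log-strike below the money, and on the whole line when $H=1/2$~\cite{JOPZ26}.

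We give two answers. The first holds for all correlations and needs no information on the minimisers: sharp asymptotics hold at every strike, and the rate function is analytic outside a discrete set. The second is that the uncorrelated model has no cut locus at all, whatever the Hurst index, and that the same is true for realised variance. Whether the correlated model has a cut locus is not decided here (Remark~\ref{rem:open}).

The first part builds on the Laplace method on Wiener space~\cite{BA88, FGP21}. Degenerate Laplace integrals were reduced to finite dimension by Bolthausen~\cite{Bol87}, and resolution of singularities was applied to heat kernels at the cut locus in~\cite{Neel06, BBN12}. The second part is inspired by the transport proofs of uniqueness for one-dimensional Keller--Segel models due to Calvez, Carrillo and Hoffmann~\cite{CC12, CCH17}, which treat translation-invariant homogeneous potentials. The new ingredient is a concavity property of the non-stationary Riemann--Liouville covariance. A related equation, the fractional Gelfand equation on the whole line, is treated in~\cite{LL25}.

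Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:laplace} develops the Laplace method, Section~\ref{sec:proofs} proves the theorems valid for all correlations, and Section~\ref{sec:uncorrelated} treats the uncorrelated model and realised variance.

\textbf{Notations:} We write $\LTwo:=L^2([0,1])$, with norm $\|\cdot\|$, and $\Cc$ for the continuous functions on $[0,1]$, with norm $\|\cdot\|_\infty$. Integrals without limits are over $[0,1]$. Analytic means real analytic, and $a\sim b$ means $a/b\to1$.

\section{Model and main results}\label{sec:model}
\subsection{The rough Bergomi model and its rate function}
Fix $H\in(0,\frac12)$, $\eta,v_0>0$ and $\rho\in(-1,1)$. Put $\rb:=\sqrt{1-\rho^2}$ and $k(u):=\eta\sqrt{2H}\,u^{H-1/2}$. Given independent Brownian motions $W$ and $W^\perp$, the variance~$v$ and the log-price~$X$ are defined by
\begin{gather*}
Z_t:=\int_0^tk(t-s)\D W_s,\qquad v_t:=v_0\exp\Big(Z_t-\frac{\eta^2}{2}t^{2H}\Big),\\
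X_t:=-\frac12\int_0^tv_s\D s+\int_0^t\sqrt{v_s}\,\big(\rho\,\D W_s+\rb\,\D W_s^\perp\big).
\end{gather*}
The operator $Kf(t):=\int_0^tk(t-s)f(s)\D s$ and its adjoint $K^*$ map $\LTwo$ compactly into~$\Cc$. For $f\in\LTwo$, let
$$
\sigma_f:=\sqrt{v_0}\,\E^{Kf/2},\qquad M(f):=\int\sigma_ff,\qquad V(f):=\int\sigma_f^2 .
$$
The rate function of $Y_t:=t^{H-1/2}X_t$ is $\Lambda(x):=\min_{f\in\LTwo}\Ee_x(f)$, where
$$
\Ee_x(f):=\frac12\|f\|^2+F_x\big(M(f),V(f)\big),\qquad F_x(a,b):=\frac{(x-\rho a)^2}{2\rb^2b}.
$$
We denote by $\Mm_x$ the set of minimisers, and call a minimiser \emph{non-degenerate} if the Hessian there is strictly positive. We shall also need the penalised functionals
\begin{equation}\label{eq:pen}
\Ee_{x,y}(f):=\Ee_x(f)+\frac N2\|\Pi f-y\|^2 ,
\end{equation}
where $N\ge0$, $\Pi$ is an orthogonal projection of finite rank~$n$, and $y$ lies in its range, which we identify with~$\RR^n$. Taking $N=0$ gives back~$\Ee_x$.

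\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[(i)]
\item $\Ee_{x,y}(f)$ is analytic in $(\rho,x,y,f)$. The Hessian of $\Ee_x$ is $\Id+A_f$, where $A_f$ is a Hilbert--Schmidt operator that depends continuously on $f$ in Hilbert--Schmidt norm.
\item $\Ee_{x,y}$ has minimisers. Along any convergent sequence of parameters $(\rho,x,y)$, minimisers have a subsequence converging in norm to a minimiser of the limit. In particular $\Mm_x$ is compact.
\item If the minimiser is unique and non-degenerate at some $(\rho,x,y)$, then this remains true nearby, and the minimiser depends analytically on the parameters.
\item If $x\neq0$, then $\inf\{\frac12\|f\|^2:x(x-\rho M(f))\le0\}>\Lambda(x)$. Hence $x(x-\rho M(f))>0$ on~$\Mm_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The exponential is analytic on~$\Cc$, and $V>0$. Up to an operator of finite rank, $A_f$ is a combination of the forms
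$$
\nabla^2M[h,h]=\int\sigma_f\,h\,Kh+\frac14\int\sigma_ff\,(Kh)^2,\qquad\nabla^2V[h,h]=\int\sigma_f^2(Kh)^2 .
$$
These have square integrable kernels because $k\in\LTwo$.

(ii) Since $K$ is compact, $M$, $V$ and $\Pi$ are weakly sequentially continuous, which gives existence. Minimisers $f_i$ along a convergent sequence of parameters are bounded, so we may assume that they converge weakly to some~$f$. All terms other than $\frac12\|f_i\|^2$ then converge. Comparing $f_i$ with $f$ gives $\limsup\|f_i\|\le\|f\|$. Thus $f_i\to f$ in norm, and $f$ is a minimiser.

(iii) By~(ii), the minimisers for nearby parameters lie in a small ball, on which the functional is uniformly convex. The analytic implicit function theorem concludes.

(iv) The set is weakly closed and does not contain~$0$. If it is not empty, let $f$ be an element of least norm. Considering $cf$ for $c\in(0,1)$ shows that $\rho M(f)=x$. Then $\Ee_x(f)=\frac12\|f\|^2$ and $\nabla\Ee_x(f)=f\neq0$, so $\frac12\|f\|^2>\Lambda(x)$.
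\end{proof}

\subsection{Main results}
Let $\mathfrak p_t$ be the continuous density of~$Y_t$. For $x\ne0$, let $O_t(x)$ be the price of the out-of-the-money option with maturity~$t$ and log-strike $xt^{1/2-H}$, which is a put if $x<0$ and a call if $x>0$. Let $\sigma_{\mathrm{BS}}(t,x)$ be its implied volatility. We consider calls only for $\rho\le0$, which is exactly when $\E^X$ is a martingale~\cite{Gas19}.

\begin{theorem}\label{thm:analytic}
The function $\Lambda$ is locally Lipschitz. It is analytic outside a set $\Ss\subset\RR\setminus\{0\}$ that has finitely many points in every bounded interval.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $x\in\RR$ there exist a rational number $\theta\ge0$, an integer $j\ge0$ and $c_x>0$ such that, with $\Theta_t:=t^{-\theta H}|\log t|^j$,
$$
\mathfrak p_t(x)\sim c_x\,t^{-H}\,\Theta_t\,\E^{-\Lambda(x)/t^{2H}}\qquad\text{as }t\downarrow0 .
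$$
If $x<0$, or if $x>0$ and $\rho\le0$, there exists $C_x>0$ such that
$$
O_t(x)\sim C_x\,t^{1/2+2H}\,\Theta_t\,\E^{-\Lambda(x)/t^{2H}} .
$$
If the minimiser of $\Ee_x$ is unique and non-degenerate, then $\Theta_t\equiv1$.
\end{theorem}

The price asymptotics in the last case are those of~\cite{FGP21}, where a moment assumption is made for calls. That assumption is now known to hold when $\rho<0$~\cite{BJ26}, but we do not need it.

\begin{corollary}\label{cor:iv}
Suppose that $x<0$, or that $x>0$ and $\rho\le0$, and let $\Sigma(x):=|x|/\sqrt{2\Lambda(x)}$. Then
$$
\sigma_{\mathrm{BS}}^2(t,x)=\Sigma(x)^2+t^{2H}\,\frac{\Sigma(x)^2}{\Lambda(x)}\log\left(\frac{\sqrt{2\pi}\,C_x\,x^2}{\Sigma(x)^3}\,\Theta_t\right)+o\big(t^{2H}\big).
$$
\end{corollary}
\begin{proof}
The Black--Scholes price with volatility~$\sigma$ is equivalent to
$$(2\pi)^{-1/2}\,t^{1/2+2H}\sigma^3x^{-2}\exp\big(-x^2/(2\sigma^2t^{2H})\big),$$
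locally uniformly in $\sigma>0$; this is a special case of~\eqref{eq:condprice} below. Monotonicity in~$\sigma$ gives $\sigma_{\mathrm{BS}}(t,x)\to\Sigma(x)$. The expansion follows by equating the logarithms of the two prices.
\end{proof}

The local variance at the same strike is $\sigma^2_{\mathrm{loc}}(t,x):=\EE[v_t\,|\,Y_t=x]$, taken in its continuous version.

\begin{theorem}\label{thm:locvol}
Let $\Lambda$ be differentiable at $x\neq0$, as is the case whenever $x\notin\Ss$. Then $x\Lambda'(x)>0$ and
\begin{equation}\label{eq:BBF}
\lim_{t\downarrow0}\sigma^2_{\mathrm{loc}}(t,x)=\frac{4H\Lambda(x)+(1-2H)\,x\Lambda'(x)}{\Lambda'(x)^2}.
\end{equation}
\end{theorem}

\begin{remark}
Equation~\eqref{eq:BBF} is the formal limit of Dupire's equation, and a relation of this kind underlies the rough SABR approximation~\cite{FG22}. Setting $H=1/2$ in it gives the harmonic mean formula of~\cite{BBF02}. Expanding it at $x=0$ gives the $1/(H+3/2)$ skew rule of~\cite{BDFP23}, where the existence of the limit is proved for small~$|x|$.
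\end{remark}

Without correlation the description is complete.

\begin{theorem}\label{thm:uncorrelated}
Let $\rho=0$. For every $x\in\RR$, the functional $\Ee_x$ has exactly one critical point, which is a non-degenerate minimiser. Consequently $\Lambda$ is analytic on~$\RR$, $\Theta_t\equiv1$ at every strike, and~\eqref{eq:BBF} holds for all $x\ne0$. Moreover, $u\mapsto\Lambda(\E^u)$ is strictly convex.
\end{theorem}

In particular, the minimisation that defines $\Lambda$ has no spurious local minima. By Lemma~\ref{lem:basic}(iii), for each $R>0$ the minimiser remains unique and non-degenerate for all $|x|\le R$ when $|\rho|$ is small enough.

The last result does not involve~$\rho$. The logarithm of the normalised realised variance $(v_0t)^{-1}\int_0^tv_s\D s$ has the rate function~\cite{LMS21, JOPZ26}
$$
J(y):=\min\Big\{\frac12\|f\|^2:\Upsilon(f)=y\Big\},\qquad\Upsilon(f):=\log\int\E^{Kf}.
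$$

\begin{theorem}\label{thm:variance}
The function $J$ is analytic on~$\RR$, with $J''>0$. The minimiser is unique for every~$y$.
\end{theorem}

\begin{remark}\label{rem:open}
For $\rho\ne0$ we do not prove that $\Ss$ is empty, nor that $\Theta_t\equiv1$ at every strike, although we expect both. Theorem~\ref{thm:uncorrelated} depends on the lognormal form of the variance. Proposition~\ref{prop:floor} shows that it fails when a suitable constant floor is added to the variance.
\end{remark}

\section{Laplace integrals on Wiener space}\label{sec:laplace}
For $\eps\in(0,1]$, define
$$
v^\eps_s:=v_0\exp\Big(\eps Z_s-\frac{\eps^2\eta^2}{2}s^{2H}\Big),\qquad M^\eps:=\eps\int\sqrt{v^\eps}\,\D W,\qquad V^\eps:=\int v^\eps .
$$
We write $F^\eps:=F_x(M^\eps,V^\eps)$. Given $\Pi$, let $\xi\in\RR^n$ be the vector of Wiener integrals of an orthonormal basis of its range.

\subsection{Large deviations and non-degenerate minimisers}
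The following lemma is standard (compare~\cite{BFGMS20}).

\begin{lemma}\label{lem:ldp}
The family $\Xi^\eps:=(\eps Z,\eps\xi,M^\eps,V^\eps)$ satisfies a large deviations principle on $\Cc\times\RR^n\times\RR\times(0,\infty)$ with speed~$\eps^{-2}$. Its good rate function is $\inf\{\frac12\|f\|^2:\Xi(f)=\cdot\,\}$, where $\Xi(f):=(Kf,\Pi f,M(f),V(f))$.
\end{lemma}
\begin{proof}
The Gaussian family $\eps(W,Z,\xi)$ satisfies Schilder's theorem, and the deterministic factor in~$v^\eps$ tends to one uniformly. So only $M^\eps$ needs attention. The Riemann sums of $\eps\sqrt{v_0}\int\E^{\eps Z/2}\D W$ are continuous functions of $\eps(W,Z)$, and their deterministic analogues converge to $M(f)$ uniformly on bounded subsets of~$\LTwo$. Suppose that $\|\eps Z\|_\infty\le L$ and that $\eps Z$ oscillates by at most $\delta$ on each cell. Then the difference between $M^\eps$ and the sum has quadratic variation at most $C_L\eps^2(\delta+\eps^2)^2$. By the exponential martingale inequality, the sums are exponentially good approximations, and~\cite[Theorem~4.2.23]{DZ10} applies.
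\end{proof}

We use the lemma through Varadhan's upper bound. Let $G_\eps\ge0$ be continuous functions converging to~$G$ uniformly on compact sets, let $\mathscr A$ be closed, and let $R_\eps\ge0$ be bounded in every~$L^q$ with $q<\infty$. Then
\begin{equation}\label{eq:varadhan}
\limsup_{\eps\downarrow0}\eps^2\log\EE\Big[R_\eps\,\E^{-G_\eps(\Xi^\eps)/\eps^2}\ind_{\{\Xi^\eps\in\mathscr A\}}\Big]\le-\inf_{\Xi(f)\in\mathscr A}\Big\{\frac12\|f\|^2+G(\Xi(f))\Big\},
\end{equation}
and the infimum is attained when it is finite. The factor $R_\eps$ is removed by H\"older's inequality with $q\uparrow\infty$.

\begin{proposition}\label{prop:nondeg}
Fix $x$, $N$ and $\Pi$. Let $D\subset\RR^n$ be compact, and suppose that for each $y\in D$ the functional $\Ee_{x,y}$ has a unique minimiser~$f_y$, which is non-degenerate. Put $\Psi(y):=\Ee_{x,y}(f_y)$. There is a continuous function $\omega>0$ on~$D$ such that, for every bounded continuous~$g$ and uniformly in $y\in D$,
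$$
\lim_{\eps\downarrow0}\E^{\Psi(y)/\eps^2}\,\EE\Big[g(M^\eps,V^\eps)\exp\Big(-\frac{F^\eps+\frac N2|\eps\xi-y|^2}{\eps^2}\Big)\Big]=g\big(M(f_y),V(f_y)\big)\,\omega(y).
$$
\end{proposition}
\begin{proof}
It suffices to prove convergence along $y_\eps\to y$. Write $f:=f_{y_\eps}$, which converges to $f_y$ in norm, and $\sigma:=\sigma_f$. Let $\delta>0$ be small and $\eps\le\delta$. The constants $C$ below depend on neither $\eps$ nor~$\delta$. By~\eqref{eq:varadhan} and the uniqueness of~$f_y$, we may restrict the expectation to the event $\{\|\eps Z-Kf\|_\infty\le\delta,\ |M^\eps-M(f)|\le\delta\}$.

Shift $\D W$ by $f\D s/\eps$, which produces the Cameron--Martin factor $\exp(-\|f\|^2/(2\eps^2)-\int f\D W/\eps)$. With $U_s:=\eps Z_s/2-\eps^2\eta^2s^{2H}/4$, the pair $(M^\eps,V^\eps)$ becomes
$$
\Big(\int\sigma\E^U(\eps\D W+f\D s),\ \int\sigma^2\E^{2U}\Big)=:\big(M(f),V(f)\big)+\Delta .
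$$
On the shifted event, $\eps\|Z\|_\infty\le\delta$ and $|\Delta|\le C\delta$. Let $\zeta:=1+\|Z\|_\infty$. Let $\tau$ be the first time at which $\eps|Z|$ exceeds~$\delta$, capped at~$1$, and set
\begin{align*}
L_1&:=\Big(\int\sigma\D W+\frac12\int\sigma fZ,\ \int\sigma^2Z\Big),\\
L_2&:=\Big(\frac12\int\sigma Z\D W+\int\sigma f\,\frac{Z^2-2\eta^2s^{2H}}8,\ \int\sigma^2\,\frac{Z^2-\eta^2s^{2H}}2\Big),\\
I_1&:=\int_0^\tau\sigma(\E^U-1)\D W,\qquad I_2:=\frac1\eps\int_0^\tau\sigma\Big(\E^U-1-\frac{\eps Z}2\Big)\D W .
\end{align*}
On the event, Taylor's formula gives
$$
\Delta/\eps=L_1+(I_1,0)+O(\eps\zeta^2),\qquad\Delta/\eps^2=L_1/\eps+L_2+(I_2,0)+O(\eps\zeta^3).
$$
Now expand $F_x$ to second order at $(M(f),V(f))$. In the exponent, the terms of order $\eps^{-2}$ cancel against $\Psi(y_\eps)$. Those of order $\eps^{-1}$ add up to the Wiener integral of $\nabla\Ee_{x,y_\eps}(f)=0$. What remains is $-Q-r$, where
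$$
Q:=\nabla F_x\cdot L_2+\frac12\nabla^2F_x[L_1,L_1]+\frac N2|\xi|^2 .
$$
The remainder $r$, set to zero off the event, tends to zero in probability. Since $\eps\zeta\le2\delta$ and $|\Delta|\le C\delta$ on the event, it satisfies
$$
|r|\le C\big(\delta\zeta^2+\delta|L_1|^2+I_1^2/\delta+|I_2|\big).
$$
The integrands of $I_1$ and $I_2$ are bounded by $C\delta$ and $C\delta\zeta$ respectively. Hence $I_1/\delta$ is uniformly sub-Gaussian, and $\EE[\E^{\pm qI_2}]\le\EE[\E^{Cq^2\delta^2\zeta^2}]^{1/2}$. By Fernique's theorem, for any $q<\infty$ we can choose $\delta$ so that $\EE[\E^{q|r|}]$ stays bounded.

The variable $2(Q-\EE[Q])$ is the double Wiener integral of the kernel of $A:=A_f+N\Pi$, and $\Id+A$ is the Hessian of $\Ee_{x,y_\eps}$ at~$f$. In terms of the Carleman--Fredholm determinant,
$$
\EE[\E^{-qQ}]=\E^{-q\EE[Q]}\,{\det}_2(\Id+qA)^{-1/2}\qquad\text{whenever }\Id+qA>0 .
$$
By non-degeneracy and compactness, this is bounded on $D$ for some $q>1$. H\"older's inequality then shows that $\E^{-Q-r}$ is uniformly integrable when $\delta$ is small. The probability of the shifted event tends to one, and $Q$ depends continuously on~$y$ in~$L^2$. The result follows with $\omega(y):=\EE[\E^{-Q}]$, evaluated at~$f_y$.
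\end{proof}

\subsection{Arbitrary minimisers}
A penalty of finite rank makes every minimiser unique and non-degenerate.

\begin{proposition}\label{prop:reduction}
Let $x_0\in\RR$. There exist $\Pi$ of rank $n\ge1$, $N>0$, a compact interval $\mathscr I$ with $x_0$ in its interior, and a finite union $D\subset\RR^n$ of closed balls, with the following properties.
\begin{enumerate}[(i)]
\item For $(x,y)$ in a neighbourhood of $\mathscr I\times D$, the minimiser of $\Ee_{x,y}$ is unique and non-degenerate, and $\Psi(x,y):=\min\Ee_{x,y}$ is analytic.
\item For $x\in\mathscr I$, we have $\Lambda(x)=\min_{y\in D}\Psi(x,y)$. The minimum is attained exactly on $\Pi\Mm_x$, which lies in the interior of~$D$.
\end{enumerate}
\end{proposition}
\begin{proof}
The set $\Mm_{x_0}$ is compact. Choose $r>0$ such that $\|A_f-A_{f_0}\|\le\frac14$ in operator norm whenever $f_0\in\Mm_{x_0}$ and $\|f-f_0\|\le r$. The operators $A_{f_0}$ form a compact family of compact operators. We can therefore choose $\Pi$ such that
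$$
\|A_{f_0}-\Pi A_{f_0}\Pi\|\le\tfrac14\quad\text{and}\quad\|f_0-\Pi f_0\|<r/2\qquad\text{for all }f_0\in\Mm_{x_0}.
$$
Take $N>\max_{f_0}\|A_{f_0}\|$. On the ball of radius~$r$ around any $f_0\in\Mm_{x_0}$, the Hessian of $\Ee_{x_0,y}$ is then $\Id+A_f+N\Pi\ge\frac12\Id$.

Let $y_0:=\Pi f_0$. The minimisers of $\Ee_{x_0,y_0}$ are the elements of $\Mm_{x_0}$ with projection~$y_0$. They all lie in the ball around~$f_0$, so by strict convexity $f_0$ is the only one. Lemma~\ref{lem:basic}(iii) gives~(i) near $(x_0,y_0)$. Cover $\Pi\Mm_{x_0}$ by the interiors of finitely many small balls. By Lemma~\ref{lem:basic}(ii), these also cover $\Pi\Mm_x$ for $x$ near~$x_0$. Finally,~\eqref{eq:pen} shows that $\Psi(x,y)\ge\Lambda(x)$, with equality exactly when $y\in\Pi\Mm_x$.
\end{proof}

The next statement is a classical consequence of resolution of singularities.

\begin{theorem}[Chapter 7 in~\cite{AGV88}]\label{thm:AGV}
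Let $\psi\ge0$ be analytic near a compact set $D\subset\RR^n$, and suppose that its zero set in~$D$ is non-empty and interior to~$D$. There exist a rational number $\lambda\le n/2$ and an integer $j\ge0$ with the following property. For every continuous $a\ge0$ that is positive on the zero set, there is $c(a)>0$ such that
$$
\int_Da(y)\E^{-\psi(y)/\eps^2}\D y\sim c(a)\,\eps^{2\lambda}|\log\eps|^j .
$$
\end{theorem}

The reference gives a full expansion for smooth amplitudes of small support, and a partition of unity extends it to all smooth amplitudes. The integral is at least a multiple of~$\eps^n$, so there is a leading term, and $\lambda\le n/2$. Any two admissible amplitudes are comparable near the zero set, so $(\lambda,j)$ does not depend on~$a$. Continuous amplitudes are squeezed between smooth ones.

\begin{proposition}\label{prop:laplace}
Fix $x$, and let $\Zz_x:=\{(M(f),V(f)):f\in\Mm_x\}$. There exist a rational number $\theta\ge0$ and an integer $j\ge0$ such that, for every bounded continuous $g\ge0$ that is positive on~$\Zz_x$,
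$$
\EE\Big[g(M^\eps,V^\eps)\,\E^{-F^\eps/\eps^2}\Big]\sim c(g)\,\eps^{-\theta}|\log\eps|^j\,\E^{-\Lambda(x)/\eps^2}\qquad\text{for some }c(g)>0 .
$$
If the minimiser of $\Ee_x$ is unique and non-degenerate, then $\theta=j=0$.
\end{proposition}
\begin{proof}
The last claim is Proposition~\ref{prop:nondeg} with $N=0$. In general, take $\Pi$, $N$ and $D$ from Proposition~\ref{prop:reduction} with $x_0=x$, and insert into the expectation the identity
$$
1=\Big(\frac N{2\pi\eps^2}\Big)^{n/2}\int_{\RR^n}\exp\Big(-\frac{N|\eps\xi-y|^2}{2\eps^2}\Big)\D y .
$$
The part of the right-hand side with $y\notin D$ is at most $2^{n/2}\exp(-N\operatorname{dist}(\eps\xi,D^c)^2/(4\eps^2))$. By~\eqref{eq:varadhan}, its contribution decays at least at the exponential rate
$$
\min_f\Big\{\Ee_x(f)+\frac N4\operatorname{dist}(\Pi f,D^c)^2\Big\}>\Lambda(x).
$$
By Proposition~\ref{prop:nondeg}, the part with $y\in D$ contributes
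$$
\Big(\frac N{2\pi\eps^2}\Big)^{n/2}\int_D\Big(g\big(M(f_y),V(f_y)\big)\omega(y)+o(1)\Big)\E^{-\Psi(x,y)/\eps^2}\D y ,
$$
where the $o(1)$ is uniform. Theorem~\ref{thm:AGV} with $\psi=\Psi(x,\cdot)-\Lambda(x)$ gives the result, with $\theta=n-2\lambda$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Near any point, Proposition~\ref{prop:reduction} gives $\Lambda=\min_{y\in D}\Psi(\cdot,y)$, where $\Psi$ is analytic near the compact semi-algebraic set $\mathscr I\times D$. So $\Lambda$ is Lipschitz on~$\mathscr I$. It is also globally subanalytic there, because the globally subanalytic sets are stable under projection and complement. A globally subanalytic function of one variable is analytic outside a finite set~\cite{DM96}. At $x=0$, the only minimiser is $f=0$ and the Hessian is at least~$\Id$. Lemma~\ref{lem:basic}(iii) then shows that $0\notin\Ss$.
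\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\eps:=t^H$, $\lambda:=t^{1/2-H}$ and $\gamma:=\frac12t^{H+1/2}$. Since $H<\frac12$, we have $\lambda\to0$ and $\gamma=o(\eps^2)$. By Brownian scaling we may identify $(v_{ts})_{s\le1}$ with~$v^\eps$. Conditionally on~$W$, the variable $Y_t$ is then Gaussian, with mean and standard deviation
$$
\bar Y:=\rho M^\eps-\gamma V^\eps,\qquad\varsigma:=\rb\,\eps\sqrt{V^\eps}.
$$
Choose a continuous function $0\le\chi\le1$ with compact support in $\RR\times(0,\infty)$, equal to one near~$\Zz_x$. If $x\neq0$, Lemma~\ref{lem:basic}(iv) allows us to take it supported in $\{(a,b):x(x-\rho a)>0\}$. We split each expectation by means of $\chi=\chi(M^\eps,V^\eps)$ and $1-\chi$. A term is called negligible if it is $O(\E^{-(\Lambda(x)+c)/\eps^2})$ for some $c>0$.

\emph{The density.} With $\phi$ the standard Gaussian density,
\begin{equation}\label{eq:density}
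\mathfrak p_t(x)=\EE\Big[\frac1\varsigma\,\phi\Big(\frac{x-\bar Y}\varsigma\Big)\Big].
\end{equation}
On the support of~$\chi$ we have $(x-\bar Y)^2/(2\varsigma^2)=F^\eps/\eps^2+o(1)$ uniformly. Proposition~\ref{prop:laplace} with $g(a,b)=\chi(a,b)b^{-1/2}$ gives the stated behaviour for this part. The other part is negligible by~\eqref{eq:varadhan}, since $1/V^\eps$ has bounded moments of all orders.

\emph{The main part of the price.} Let $u:=|x-\bar Y|/\varsigma$, and let $\pm$ be the sign of~$x$. Uniformly on the support of~$\chi$, the conditional price given~$W$ is
\begin{equation}\label{eq:condprice}
\E^{\lambda x}\phi(u)\int_0^\infty\big|\E^{\pm\lambda r}-1\big|\exp\Big(-\frac{ur}\varsigma-\frac{r^2}{2\varsigma^2}\Big)\frac{\D r}\varsigma\sim\frac{\lambda\varsigma}{u^2}\,\phi(u)\sim\frac{\lambda\eps^3}{\sqrt{2\pi}}\,\frac{\rb^3(V^\eps)^{3/2}}{(x-\rho M^\eps)^2}\,\E^{-F^\eps/\eps^2}.
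\end{equation}
Since $\lambda\eps^3=t^{1/2+2H}$, Proposition~\ref{prop:laplace} gives the stated behaviour, with the same $\theta$ and~$j$. It remains to show that the part with $1-\chi$ is negligible.

\emph{Puts.} The conditional price is at most $\exp(-((\bar Y-x)^+)^2/(2\varsigma^2))$. We apply~\eqref{eq:varadhan} with $G=((\rho a-x)^+)^2/(2\rb^2b)$. By Lemma~\ref{lem:basic}(iv), the functional $\frac12\|f\|^2+G$ has minimum~$\Lambda(x)$, attained exactly on~$\Mm_x$. So the part with $1-\chi$ is negligible.

\emph{Calls.} Let $S$ be the stochastic exponential of $\rho\sqrt t\int_0^\cdot\sqrt{v^\eps}\D W$. The conditional price is at most
$$
\EE\big[\E^{\lambda Y_t}\ind_{\{Y_t>x\}}\,\big|\,W\big]\le S_1\exp\Big(-\frac{((x-\bar Y-\lambda\varsigma^2)^+)^2}{2\varsigma^2}\Big).
$$
For fixed $L$, the variable $S_1\ind_{\{V^\eps\le L\}}$ has bounded moments of all orders. On $\{V^\eps\le L\}$ we therefore conclude as for puts.

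On the complement we use the comparison argument of Gassiat~\cite{Gas19}. Let $\tau$ be the time at which $\int_0^\cdot v^\eps$ reaches~$L$, capped at~$1$, and let $\D\QQ:=S_\tau\D\PP$. Under~$\QQ$, the process $\widetilde W:=W-\rho\sqrt t\int_0^{\cdot\wedge\tau}\sqrt{v^\eps_s}\D s$ is a Brownian motion. Since $\rho\le0$ and $k>0$, the variance $v^\eps$ is dominated by the one built from~$\widetilde W$. As $S$ is a supermartingale,
$$
\EE\big[S_1\ind_{\{V^\eps>L\}}\big]\le\QQ(\tau<1)\le\PP(V^\eps\ge L).
$$
By Lemma~\ref{lem:ldp}, this is negligible for large~$L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locvol}]
Let $f\in\Mm_x$. Write $\sigma$, $M$, $V$ for $\sigma_f$, $M(f)$, $V(f)$, and set $p:=(x-\rho M)/(\rb^2V)$. The function $x'\mapsto\Ee_{x'}(f)$ touches $\Lambda$ from above at~$x$. Hence $p=\Lambda'(x)$, and $xp>0$ by Lemma~\ref{lem:basic}(iv). The equation $\nabla\Ee_x(f)=0$ reads
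$$
f=\rho p\,\sigma+\tfrac12K^*\big(\rho p\,\sigma f+\rb^2p^2\sigma^2\big).
$$
So $f$ is continuous and $f(1)=\rho p\,\sigma(1)$.

Extend $f$ continuously to $[0,2]$, and put $f_T(s):=T^{H+1/2}f(Ts)$ for $T$ near~$1$. Then $Kf_T(s)=Kf(Ts)$, so that
$$
\|f_T\|^2=T^{2H}\int_0^Tf^2,\qquad M(f_T)=T^{H-1/2}\int_0^T\sigma f,\qquad V(f_T)=\frac1T\int_0^T\sigma^2 .
$$
The derivative of $\Ee_x(f_T)$ vanishes at $T=1$, that is,
$$
H\|f\|^2+\tfrac12f(1)^2-\rho p\big[(H-\tfrac12)M+\sigma(1)f(1)\big]-\tfrac12\rb^2p^2\big[\sigma(1)^2-V\big]=0 .
$$
Substituting $f(1)=\rho p\sigma(1)$, $\Lambda(x)=\frac12\|f\|^2+\frac12\rb^2p^2V$ and $x=\rho M+\rb^2pV$, we obtain
$$
p^2\sigma(1)^2=4H\Lambda(x)+(1-2H)xp .
$$
Thus all minimisers have the same terminal variance $\sigma_f(1)^2$, and it equals the right-hand side $\ell$ of~\eqref{eq:BBF}.

Finally, $\sigma^2_{\mathrm{loc}}(t,x)$ is the mean of $v_1^\eps$ under the probability measure whose density is proportional to the integrand in~\eqref{eq:density}. For any $\delta>0$, the event $\{|v_0\E^{\eps Z_1}-\ell|\ge\delta\}$ makes a negligible contribution to both the numerator and the denominator, by~\eqref{eq:varadhan}. Theorem~\ref{thm:sharp} shows that the denominator itself is not negligible, and~\eqref{eq:BBF} follows.
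\end{proof}

\section{The uncorrelated model and realised variance}\label{sec:uncorrelated}
Both remaining theorems reduce to the study of
$$
\Phi_m(f):=\frac12\|f\|^2-m\Upsilon(f),\qquad m\in\RR .
$$
Introduce the probability density $\mu_f:=\E^{Kf}/\int\E^{Kf}$. Then
\begin{equation}\label{eq:Phi}
\nabla\Phi_m(f)=f-mK^*\mu_f,\qquad\nabla^2\Phi_m(f)[h,h]=\|h\|^2-m\operatorname{Var}_{\mu_f}(Kh).
\end{equation}
For large~$m$ this functional is not convex. We shall pass to the dual functional on probability densities,
$$
\Gg_m(\mu):=\frac{m^2}2\iint C(s,t)\mu(s)\mu(t)\D s\D t-m\int\mu\log\mu ,
$$
where $C(s,t):=\EE[Z_sZ_t]$ is the kernel of $KK^*$. We move $\mu$ by changes of time, and interpolate their speeds geometrically. The entropy is then affine along the interpolation, and the next lemma makes the first term concave.

\begin{lemma}\label{lem:concave}
On $\{0<s<t\le1\}$, the covariance $C(s,t)$ is a concave function of the pair
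$$(y,\tau):=\big(\log(t-s),\,1-t\big),$$
and it is non-increasing in each of these variables. Moreover, $C(\cdot,s)$ is absolutely continuous for every~$s$, and $\partial_1C$ is integrable on $[0,1]^2$.
\end{lemma}
\begin{proof}
Let $\kappa:=\frac12-H$ and $d:=t-s$. Then
$$
C(s,t)=\Gamma(s,d):=2H\eta^2\int_0^sq^{-\kappa}(q+d)^{-\kappa}\D q .
$$
We have $\Gamma_d<0$ and $\Gamma_s=2H\eta^2(st)^{-\kappa}>0$. Since $d=\E^y$ and $s=1-\tau-\E^y$, the monotonicity follows, and the domain $\{\tau\ge0,\ \tau+\E^y<1\}$ is convex. The same signs show that $C(\cdot,s)$ increases on $[0,s]$ and decreases on $[s,1]$. It is continuous and piecewise smooth, so it is absolutely continuous, with total variation at most~$2\eta^2$.

For concavity, differentiate $\Gamma_s$ to get
$$
\Gamma_{ss}=-\kappa\,\frac{s+t}{st}\,\Gamma_s,\qquad\Gamma_{sd}=-\frac\kappa t\,\Gamma_s .
$$
The function $\Gamma_d$ is homogeneous of degree $-2\kappa$. Euler's relation $s\Gamma_{sd}+d\,\Gamma_{dd}=-2\kappa\Gamma_d$ gives
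$$
d^2\Gamma_{dd}+d\,\Gamma_d=2Hd\,\Gamma_d+\frac{\kappa sd}t\,\Gamma_s\le\frac{\kappa sd}t\,\Gamma_s .
$$
Consider a line with direction $(a,b)$ in the $(y,\tau)$ plane, and put $z:=ad+b$. The second derivative of $C$ along it is
\begin{align*}
\Gamma_{ss}z^2-2\Gamma_{sd}\,adz+a^2\big(d^2\Gamma_{dd}+d\,\Gamma_d\big)-a^2d\,\Gamma_s
&\le\Gamma_s\Big[-\kappa\,\frac{s+t}{st}\,z^2+\frac{2\kappa ad}t\,z+a^2d\Big(\frac{\kappa s}t-1\Big)\Big]\\
&\le\Gamma_s\,a^2d\,\Big[\frac{\kappa sd}{t(s+t)}+\frac{\kappa s}t-1\Big],
\end{align*}
where we maximised over~$z$. The last bracket equals $2\kappa s/(s+t)-1$, which is negative.
\end{proof}

\begin{proposition}\label{prop:transport}
Let $m>0$, let $f$ be a critical point of~$\Phi_m$, and write $\mu:=\mu_f$. Let $\nu$ be a continuous positive probability density on $[0,1]$, and let $T$ be the increasing map that transports $\mu$ to~$\nu$. Then
\begin{equation}\label{eq:transport}
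\Gg_m(\mu)-\Gg_m(\nu)\ \ge\ -m\,\mu(0)\int\log T'\ \ge\ 2m\,\mu(0)\sup_{t\in[0,1]}|T(t)-t|^2 .
\end{equation}
\end{proposition}
\begin{proof}
The map $T$ is a $C^1$ diffeomorphism of $[0,1]$, with $\nu(T)T'=\mu$. Put $\ell:=\log T'$ and define
$$
T_u(t):=1-\int_t^1\E^{u\ell(r)}\D r\quad(0\le u\le1),\qquad\psi(t):=\partial_uT_u(t)\big|_{u=0}=-\int_t^1\ell(r)\D r .
$$
Then $T_0$ is the identity and $T_1=T$. Jensen's inequality gives $T_u(0)\ge0$.

Fix $0<s<t<1$. Both $\log(T_u(t)-T_u(s))=\log\int_s^t\E^{u\ell}$ and $1-T_u(t)=\int_t^1\E^{u\ell}$ are convex in~$u$. By Lemma~\ref{lem:concave}, the function $u\mapsto C(T_u(s),T_u(t))$ is concave, so it lies below its tangent at $u=0$:
$$
C\big(T(s),T(t)\big)-C(s,t)\le\partial_1C(s,t)\psi(s)+\partial_2C(s,t)\psi(t).
$$
By symmetry this also holds for $s>t$. Integrate it against $\mu(s)\mu(t)$, and use $\int\nu\log\nu=\int\mu\log\mu-\int\mu\ell$ and $\ell=\psi'$. This yields
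$$
\Gg_m(\nu)-\Gg_m(\mu)\le m^2\int\psi\,\mu\,(KK^*\mu)'+m\int\mu\,\psi' .
$$
Since $f=mK^*\mu$, the function $\log\mu-mKK^*\mu$ is constant. By Lemma~\ref{lem:concave}, $\mu$ is absolutely continuous, and $\mu'=m\mu\,(KK^*\mu)'$. The right-hand side above is therefore
$$
m\int(\psi\mu)'=-m\,\mu(0)\psi(0)=m\,\mu(0)\int\ell .
$$
This proves the first inequality. The second is Pinsker's inequality for the probability measures $\D t$ and $T'(t)\D t$.
\end{proof}

\begin{proposition}\label{prop:unique}
For every $m\in\RR$, the functional $\Phi_m$ has exactly one critical point~$f_m$, which is a non-degenerate minimiser. The map $y(m):=\Upsilon(f_m)$ is an analytic bijection of~$\RR$, with $y'>0$.
\end{proposition}
\begin{proof}
A minimiser exists, because $\Upsilon$ is weakly sequentially continuous and $|\Upsilon(f)|\le\eta\|f\|$. For $m\le0$, the Hessian in~\eqref{eq:Phi} is at least~$\Id$, which gives the first claim. Now let $m>0$.

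\emph{Uniqueness.} Let $f$ and $g$ be critical points. Apply~\eqref{eq:transport} to the pairs $(\mu_f,\mu_g)$ and $(\mu_g,\mu_f)$, and add the two inequalities. This shows that $\mu_f=\mu_g$, and hence $f=mK^*\mu_f=g$.

\emph{Non-degeneracy.} Write $\mu:=\mu_{f_m}$. Let $w\ne0$ be continuous with $\int w=0$, and put $\Omega(t):=\int_0^tw$. For small~$u$, let $T$ transport $\mu$ to $\mu+uw$. Equating distribution functions gives $\int_{T(t)}^t\mu=u\,\Omega(T(t))$, so that
$$\sup_t|T(t)-t|\ge|u|\,\|\Omega\|_\infty/\|\mu\|_\infty .$$
On the other hand, $\log\mu-mKK^*\mu$ is constant, so
$$
\Gg_m(\mu)-\Gg_m(\mu+uw)=\frac{mu^2}2\Big(\int\frac{w^2}\mu-m\|K^*w\|^2\Big)+O(u^3).
$$
Comparison with~\eqref{eq:transport} gives the strict inequality
\begin{equation}\label{eq:poincare}
m\|K^*w\|^2<\int\frac{w^2}\mu .
\end{equation}
Let $h\in\LTwo$ have $q:=\operatorname{Var}_\mu(Kh)>0$, and choose $w:=\mu\,(Kh-\int\mu Kh)$. Then $\int w^2/\mu=q=\langle K^*w,h\rangle$. By the Cauchy--Schwarz inequality and~\eqref{eq:poincare},
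$$
mq^2\le m\|K^*w\|^2\|h\|^2<q\|h\|^2 .
$$
The Hessian in~\eqref{eq:Phi} is therefore positive on every $h\ne0$. It is a compact perturbation of the identity, so it is invertible.

\emph{The map $y$.} By the implicit function theorem and uniqueness, $f_m$ is analytic in~$m$, and
$$
y'(m)=\big\langle K^*\mu,\,(\nabla^2\Phi_m(f_m))^{-1}K^*\mu\big\rangle>0 .
$$
For any $f$, the inequality $\Phi_m(f_m)\le\Phi_m(f)$ gives $m(\Upsilon(f)-y(m))\le\frac12\|f\|^2$. Hence $y(-\infty)\le\Upsilon(f)\le y(+\infty)$. Since $\Upsilon$ takes all real values on constant functions, $y$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
On the set $\{\Upsilon=y(m)\}$, the functionals $\Phi_m$ and $\frac12\|\cdot\|^2$ differ by a constant. So $f_m$ is the unique minimiser there, and $J(y(m))=\frac12\|f_m\|^2$. Differentiating and using $f_m=m\nabla\Upsilon(f_m)$ gives $J'(y(m))=m$. Thus $J'$ is the inverse function of~$y$, and it is analytic with a positive derivative.
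\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncorrelated}]
When $\rho=0$, we have $\Ee_x(f)=\frac12\|f\|^2+x^2\E^{-\Upsilon(f)}/(2v_0)$. With $m:=x^2\E^{-\Upsilon(f)}/(2v_0)\ge0$,
$$
\nabla\Ee_x(f)=\nabla\Phi_m(f),\qquad\nabla^2\Ee_x(f)=\nabla^2\Phi_m(f)+m\,\nabla\Upsilon(f)\otimes\nabla\Upsilon(f).
$$
By Proposition~\ref{prop:unique}, the critical points of $\Ee_x$ are exactly the $f_m$ with $2v_0m\E^{y(m)}=x^2$. The left-hand side is a strictly increasing bijection of $[0,\infty)$. So there is exactly one critical point, it is the minimiser, and its Hessian is strictly positive. Lemma~\ref{lem:basic}(iii) and Theorems~\ref{thm:sharp} and~\ref{thm:locvol} give the stated consequences. Finally, $x\Lambda'(x)=x^2/V(f_m)=2m$ is strictly increasing in $x>0$, which is the strict convexity of $u\mapsto\Lambda(\E^u)$.
\end{proof}

To conclude, we show that a cut locus does occur for a closely related volatility function. Replace the variance $v_t$ by $(1-\beta)v_0+\beta v_t$, where $\beta\in(0,1)$, and keep $\rho=0$. The variational problem becomes
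$$
\Lambda_\beta(x):=\min_{y\in\RR}\big\{J(y)+x^2h(y)\big\},\qquad h(y):=\frac1{2v_0(1-\beta+\beta\E^y)} .
$$

\begin{proposition}\label{prop:floor}
For all sufficiently small~$\beta$, the function $\Lambda_\beta$ fails to be differentiable at some $x>0$.
\end{proposition}
\begin{proof}
Suppose that $\Lambda_\beta$ is differentiable on $(0,\infty)$. Then $\Lambda_\beta'(x)=2xh(y)$ determines the minimiser~$y$, which is therefore unique and continuous in~$x$. It tends to $0$ as $x\downarrow0$ and to $\infty$ as $x\uparrow\infty$. So every $y>0$ is the minimiser for some~$x$. The first- and second-order conditions then give
$$
\frac{J''(y)}{J'(y)}\ge\frac{h''(y)}{h'(y)}=\frac{1-\beta-\beta\E^y}{1-\beta+\beta\E^y}\ge\frac12\qquad\text{for }0<y\le\log\frac{1-\beta}{3\beta}.
$$
Hence $J'(y)\ge J'(1)\E^{(y-1)/2}$ for $1\le y\le\log\frac{1-\beta}{3\beta}$. On the other hand, testing with constant functions and using Jensen's inequality gives $J(y)\le Cy^2$ for $y\ge0$. Since $J$ does not depend on~$\beta$, these bounds are incompatible when $\beta$ is small.
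\end{proof}

\end{document}
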